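\documentclass{amsart}
\usepackage{amssymb,amscd}

\title{The optimal range in the Baez--Dolan stabilization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Ee{\mathcal{E}}
\def\Cc{\mathcal{C}}
\def\Dd{\mathcal{D}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\End{\mathcal{E}nd}
\def\Map{\mathrm{Map}}
\def\Alg{\mathrm{Alg}}
\def\Lift{\mathrm{Lift}}
\def\Ho{\mathrm{Ho}}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
We prove that an $\EE_n$-algebra $A$ in any symmetric monoidal $\infty$-category has a unique $\EE_\infty$-refinement if the space of maps $A^{\otimes r}\to A$ is $(n+r-4)$-truncated for every $r\ge 2$. This bound is optimal in each arity. Ring spectra with homotopy in degrees $[a,b]$, where $a\le 0\le b$, stabilize at $\EE_n$ exactly when $a\ge -1$ and $n\ge b-2a+2$. We also show that Batanin's stabilization theorem for algebras of $n$-operads needs no standard system of simplices, and that its truncation hypothesis is necessary as well as sufficient.
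\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The following \emph{stabilization hypothesis} goes back to Breen \cite{Breen} and to Baez and Dolan \cite{BD}.

\begin{hypothesis}
If $n\ge k+2$, forgetting one multiplication is an equivalence from $(n+1)$-tuply monoidal weak $k$-categories to $n$-tuply monoidal weak $k$-categories.
\end{hypothesis}

This is now a theorem. A weak form is due to Simpson \cite{Simpson}. Lurie \cite[Section 5.1]{HA} showed that $\EE_n$-algebras and $\EE_\infty$-algebras agree for $n\ge k+2$ in a symmetric monoidal $\infty$-category which is \emph{$k$-truncated}, that is, whose mapping spaces have no homotopy above degree $k$. Gepner and Haugseng \cite{GH} applied this to weak $k$-categories. Batanin \cite[Theorem 3.7]{Bat} worked instead with the category $B_n(\Ee)$ of algebras of a cofibrant contractible $n$-operad in a cofibrantly generated monoidal model category $\Ee$ with cofibrant unit. He proved that $B_n(\Ee)$, $B_{n+1}(\Ee)$ and the category of $E_\infty$-algebras are Quillen equivalent if $\Ee$ has a standard system of simplices, $\Ee$ is $k$-truncated, and $n\ge k+2$.

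Later work went in several directions. Batanin and White \cite{BW} proved stabilization for the $n$-operads themselves, in combinatorial model categories, and deduced the hypothesis for further models of higher categories. Schlank and Yanovski \cite{SY} extended the underlying connectivity estimate to tensor products of reduced $\infty$-operads. Closest to our subject are the papers of Liu \cite{Liu} and Stenzel \cite{Stenzel}, which use filtrations by arity to bound the data needed to construct an $\EE_n$-algebra in a truncated category.

In these stabilization results a single number $k$ bounds the homotopy of all spaces of operations. We show that the bound may grow with the arity, and we find the exact rate. {\it An $\EE_n$-algebra $A$ in an arbitrary symmetric monoidal $\infty$-category has a contractible space of $\EE_\infty$-refinements provided that}
\begin{equation}\label{range}
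\Map(A^{\otimes r},A)\ \text{ is $(n+r-4)$-truncated for every } r\ge 2 .
\end{equation}
For $r=2$ this is the classical bound, and each further input allows one further homotopy group. Theorem \ref{main} proves this for unital and nonunital algebras, together with versions for morphisms and for all $n$ below the stable range. Proposition \ref{sharp} shows that the statement becomes false if (\ref{range}) is relaxed by one in a single arity.

The growth in $r$ gives stabilization where no uniform bound exists. If a spectrum $A$ has homotopy in degrees $[-1,b]$, the spaces $\Map(A^{\otimes r},A)$ can have homotopy up to degree $b+r$. Nevertheless every $\EE_{b+4}$-ring structure on $A$ is uniquely $\EE_\infty$. If degree $-2$ is allowed, stabilization fails for every $n$. Theorem \ref{spectra} determines the stable range for all intervals of degrees containing $0$.

When all objects of a cocomplete category are considered together, the classical condition turns out to be necessary (Theorem \ref{converse}). For model categories we obtain the following (Theorem \ref{stab}). {\it In Batanin's setting, with no standard system of simplices, $B_n(\Ee)$ and $B_{n+1}(\Ee)$ are Quillen equivalent by the suspension adjunction if and only if $\Ee$ is $(n-2)$-truncated.} Condition (\ref{range}) still gives stabilization of the structures on an individual object, whether or not $\Ee$ is truncated.

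The proof of Theorem \ref{main} rests on a dimension count: in arity $r$, the operad $\EE_m$ is obtained from $\EE_n$ by attaching cells of dimension at least $n+r-2$. Its ingredients are classical. The cells are those of Fox and Neuwirth \cite{FN}. They were brought into operad theory by Getzler and Jones \cite{GJ} and related to $n$-operads in \cite{SymBat}. At the level of chains the count is implicit in \cite{GJ} and in Fresse's Koszul duality \cite{Fresse}. Filtering spaces of operad maps by arity is also a known method; see Robinson \cite{Robinson} and G\"oppl \cite{Goppl}. To our knowledge the range (\ref{range}), its optimality, the result for nonconnective ring spectra and the converse statements are new.

\section{Higher ordinals and operads of configurations}

\subsection{Spaces of algebra structures}\label{conventions}

Throughout, $d\ge -2$ is an integer. A space is \emph{$d$-truncated} if its homotopy groups vanish above degree $d$ at all base points. For $d=-1$ this means empty or contractible, and for $d=-2$ contractible. Such spaces are closed under homotopy limits and extensions. A map is $d$-truncated if its homotopy fibres are. An $\infty$-category or a model category is $d$-truncated if its mapping spaces are.

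For $d\ge -1$ we call a functor \emph{$d$-faithful} if it induces $(d-1)$-truncated maps on mapping spaces, so that $(-1)$-faithful means fully faithful. A $(-2)$-faithful functor is an equivalence. A $d$-faithful functor induces a $d$-truncated map of maximal subgroupoids.

All operads have one colour. We give topological operads the model structure with aritywise weak equivalences and fibrations \cite{BM}, and write $\Map(O,P)$ for the derived mapping space. An object $X$ of a symmetric monoidal $\infty$-category $(\Cc,\otimes,e)$ has an endomorphism operad with $\End_X(r)\simeq\Map(X^{\otimes r},X)$. The space $\Map(O,\End_X)$ is the fibre of $\Alg_O(\Cc)^\simeq\to\Cc^\simeq$ over $X$, naturally in $O$ and in $(\Cc,X)$; see \cite{Haugseng}, and \cite{CHH} for the comparison of models. Every operad is the endomorphism operad of an object of its symmetric monoidal envelope.

Let $\EE_n$ be the little $n$-disks operad. Removing its nullary operation gives the operad of nonunital $\EE_n$-algebras. For $1\le n<m\le\infty$ there is, in both versions, a forgetful functor
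$$U:\Alg_{\EE_m}(\Cc)\to\Alg_{\EE_n}(\Cc),$$
and $\Alg_{\EE_\infty}(\Cc)$ is the limit of the $\Alg_{\EE_m}(\Cc)$ over finite $m$. For an $\EE_n$-algebra $A$, let $\Lift_m(A)$ be the fibre over $A$ of the map induced by $U$ on maximal subgroupoids. It is the space of $\EE_m$-refinements of $A$.

By \cite[Theorem 5.4.4.5]{HA}, for $1\le n<\infty$ unital $\EE_n$-algebras form a subcategory of the nonunital ones. It consists of the algebras whose multiplication has a unit in the homotopy category of $\Cc$, and the morphisms which preserve that unit there. These conditions do not involve $n$. So forgetting units changes neither $\Lift_m(A)$ nor the homotopy fibres of $U$ on mapping spaces. We also recall from \cite[Section 5.4.4]{HA} that adjoining a unit sends $A$ to $e\sqcup A$. In the stable case it identifies nonunital algebras with augmented ones.

\subsection{Fulton--MacPherson operads}

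For $r\ge 2$ let $C_m(r)$ be the space of configurations of $r$ labelled points in $\RR^m$ modulo translations and positive dilations. Let $F_m(r)$ be its Fulton--MacPherson compactification, and put $F_m(1)=*$, $F_m(0)=\emptyset$. We use the following facts \cite{GJ,Salvatore,LV}.
\begin{itemize}
\item[(i)] $F_m(r)$ is a compact oriented semialgebraic manifold with boundary, of dimension $m(r-1)-1$, with interior $C_m(r)$ and a free $\Sigma_r$-action. In particular $F_m(2)=S^{m-1}$.
\item[(ii)] These spaces form an operad $F_m$. As an operad of sets it is free on the $\Sigma_r$-sets $C_m(r)$. The boundary $\partial F_m(r)$ is the union of the images of the compositions $F_m(s)\times F_m(t)\to F_m(r)$ with $s,t\ge2$.
\item[(iii)] An isometric linear inclusion $\RR^n\subset\RR^m$ induces a semialgebraic embedding of operads $F_n\subset F_m$, which is a model for the map $\EE_n\to\EE_m$ of nonunital operads. We have $F_n(r)\cap\partial F_m(r)=\partial F_n(r)$.
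\end{itemize}
Compact semialgebraic pairs can be triangulated. Applying this to quotients by $\Sigma_r$, we see that every closed invariant semialgebraic subset of $F_m(r)$ gives a free $\Sigma_r$-CW pair.

For a topological operad $P$, let $M_m^r(P)$ be the space of families of equivariant maps $F_m(s)\to P(s)$, $s\le r$, which preserve the unit and all compositions landing in arities $\le r$. Thus $M^1_m(P)$ is a point. By (ii), such a family in arities $<r$ determines an equivariant map $\partial F_m(r)\to P(r)$. This map is continuous, since $\partial F_m(r)$ is a quotient of a finite union of compact spaces $F_m(s)\times F_m(t)$. Hence there is a pullback square
\begin{equation}\label{tower}
\begin{CD}
M^r_m(P) @>>> \Map^{\Sigma_r}(F_m(r),P(r))\\
@VVV @VVV\\
M^{r-1}_m(P) @>>> \Map^{\Sigma_r}(\partial F_m(r),P(r))
\end{CD}
\end{equation}
whose vertical maps are fibrations. The same induction lifts maps from $F_m$ along trivial fibrations. So $F_m$ is cofibrant and $\Map(F_m,P)\simeq\lim_r M^r_m(P)$.

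\begin{lem}\label{cohomology}
Put $H^j_m(r)=H^j(F_m(r),\partial F_m(r);\QQ)$ for $r\ge 2$. Then
$$\sum_j \dim H^j_m(r)\,t^j=t^{r-2}\prod_{i=1}^{r-1}(i+t^{m-1}).$$
In particular, for $n\ge 1$ the restriction $H^{n+r-3}_{n+1}(r)\to H^{n+r-3}_n(r)$ is not surjective.
\end{lem}

\begin{proof}
The Poincar\'e polynomial of $C_m(r)$ is $\prod_{i=1}^{r-1}(1+it^{m-1})$ \cite{Cohen}, and the formula follows by Lefschetz duality. For $n\ge2$ the source of the restriction is zero and the target is not. For $n=1$ they have dimensions $(r-1)!$ and $r!$.
\end{proof}

\subsection{$m$-ordinals and cells}

Let $(x_a)$ be a configuration in $\RR^m$. Write $a<_pb$ if $x_a$ and $x_b$ have the same first $p$ coordinates and the next coordinate of $x_a$ is the smaller one. The relations $<_0,\dots,<_{m-1}$ make the set of labels an \emph{$m$-ordinal} \cite{SymBat}. Such a structure amounts to a total order $a_1,\dots,a_r$ of the labels, here the lexicographic one, together with numbers $0\le p_i\le m-1$ such that $a_i<_{p_i}a_{i+1}$.

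The configurations with a given $m$-ordinal form a \emph{Fox--Neuwirth cell} of $C_m(r)$. They are parametrised, up to dilation, by the differences
$$x_{a_{i+1}}-x_{a_i}\in\{0\}^{p_i}\times\RR_{>0}\times\RR^{m-p_i-1}.$$
So the cell is semialgebraic and homeomorphic to a Euclidean space of dimension
\begin{equation}\label{dim}
\sum_{i=1}^{r-1}(m-p_i)-1=\sum_{q=1}^m(\nu_q-1)-1 ,
\end{equation}
where $\nu_q$ is the number of distinct projections of the points to the first $q$ coordinates.

Each $\nu_q$ is lower semicontinuous. If a limit of configurations in one cell has the same numbers $\nu_q$, then no new coincidences of projections occur, so the limit lies in that cell. Thus the closure of a cell in $C_m(r)$ meets no other cell of equal or higher dimension.

\begin{lem}\label{cells}
Let $1\le n<m<\infty$ and $r\ge2$, and put $Y(r)=\partial F_m(r)\cup F_n(r)$. Then the pair $(F_m(r),Y(r))$ is $(n+r-3)$-connected.
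\end{lem}

\begin{proof}
Embed $\RR^n$ in $\RR^m$ as the last $n$ coordinates. Then $C_n(r)$ is the union of the cells with all $p_i\ge m-n$; their $m$-ordinals are the iterated vertical suspensions of $n$-ordinals. In any other cell some term $m-p_i$ is at least $n+1$, and the remaining $r-2$ terms are at least $1$. By (\ref{dim}) such a cell has dimension at least $n+r-2$.

Let $Y_j$ be the union of $Y(r)$ and all cells of dimension $\le j$. It is a compact semialgebraic set. We have $Y_{n+r-3}=Y(r)$, and $Y_j=F_m(r)$ for large $j$. So it suffices to show that $(Y_j,Y_{j-1})$ is $(j-1)$-connected.

The difference $Y_j\setminus Y_{j-1}$ is a finite disjoint union of copies of $\RR^j$, each open in $Y_j$. By triangulation, $Y_{j-1}$ is a strong deformation retract of an open neighbourhood $N$ in $Y_j$. The complement of $N$ is compact, so it is covered by one bounded open ball in each copy of $\RR^j$. Let $Y'\subset N$ be the complement of these balls. Then $Y_j$ is obtained from $Y'$ by attaching $j$-cells. Hence any map $(D^i,S^{i-1})\to(Y_j,Y_{j-1})$ with $i<j$ can be deformed, relative to $S^{i-1}$, first into $Y'$ and then into $Y_{j-1}$.
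\end{proof}

\begin{pro}\label{lifting}
Let $1\le n<m<\infty$. Let $p:P\to Q$ be a morphism of operads such that $P(r)\to Q(r)$ is $(n+r-2+d)$-truncated for all $r\ge2$. Then the map
\begin{equation}\label{corner}
\Map(F_m,P)\to\Map(F_n,P)\times^h_{\Map(F_n,Q)}\Map(F_m,Q)
\end{equation}
is $d$-truncated.
\end{pro}

\begin{proof}
We may assume that $p$ is a fibration. Fix compatible morphisms $F_n\to P$ and $F_m\to Q$. Let $\Lambda^r$ be the space of diagonal fillers $F_m\to P$ defined in arities $\le r$, so that $\Lambda^1$ is a point. A filler in arities $<r$ determines a map on $\partial F_m(r)$, which agrees on $\partial F_n(r)$ with the given map on $F_n(r)$. As in (\ref{tower}), the map $\Lambda^r\to\Lambda^{r-1}$ is therefore a fibration, and its fibres are spaces of equivariant fillers in squares
$$\begin{CD}
Y(r) @>>> P(r)\\
@VVV @VVV\\
F_m(r) @>>> Q(r).
\end{CD}$$
Such fillers exist whenever $p$ is a trivial fibration, so $F_n\to F_m$ is a cofibration. Hence the homotopy fibres of (\ref{corner}) are the spaces $\lim_r\Lambda^r$. It remains to show that each space of equivariant fillers is $d$-truncated.

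Put $c=n+r-2$. An equivariant filler is a section, with prescribed values on $Y(r)/\Sigma_r$, of a fibration over $F_m(r)/\Sigma_r$ with $(c+d)$-truncated fibres. By Lemma \ref{cells} and the freeness of the action, the pair $(F_m(r)/\Sigma_r,Y(r)/\Sigma_r)$ is $(c-1)$-connected. So we may replace it by a relative CW complex with cells of dimension $\ge c$. Extending a section over a $j$-cell means extending a map from $S^{j-1}$ to $D^j$ with values in a $(c+d)$-truncated space. For $j\ge c$ the space of such extensions is $d$-truncated. The claim follows by induction over skeleta and passage to the limit.
\end{proof}

\section{Stabilization of $\EE_n$-algebras}

\subsection{The stable range}

In this section $1\le n<m\le\infty$.

\begin{theorem}\label{main}
Let $\Cc$ be any symmetric monoidal $\infty$-category. The following hold both for unital and for nonunital algebras.
\begin{itemize}
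\item[(a)] Let $A$ be an $\EE_n$-algebra such that $\Map_\Cc(A^{\otimes r},A)$ is $(n+r-2+d)$-truncated for all $r\ge2$. Then $\Lift_m(A)$ is $d$-truncated. In particular it is contractible under condition {\rm(\ref{range})}.
\item[(b)] Let $A,B$ be $\EE_m$-algebras such that $\Map_\Cc(A^{\otimes r},B)$ is $(n+r-1+d)$-truncated for all $r\ge2$. Then $\Map_{\EE_m}(A,B)\to\Map_{\EE_n}(A,B)$ is $d$-truncated.
\item[(c)] Let $\Cc_0$ be a class of objects such that $\Map_\Cc(X^{\otimes r},X')$ is $(n+r-2+d)$-truncated for all $X,X'\in\Cc_0$ and $r\ge2$. Then $U$ is $d$-faithful as a functor between algebras with underlying object in $\Cc_0$.
\end{itemize}
\end{theorem}

\begin{proof}
The case $m=\infty$ follows from the finite ones by passing to the limit. By Section \ref{conventions} it is enough to treat nonunital algebras.

For (a), apply Proposition \ref{lifting} with $P=\End_A$ and $Q$ the terminal operad.

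For (b), fix a map $f:A\to B$ of underlying objects and regard it as an object of the symmetric monoidal $\infty$-category $\Cc^{\Delta^1}$. Then
$$\End_f(r)\simeq\End_A(r)\times^h_{\Map(A^{\otimes r},B)}\End_B(r).$$
The homotopy fibres of $p:\End_f\to\End_A\times\End_B$ in arity $r$ are thus path spaces of $\Map(A^{\otimes r},B)$. They are $(n+r-2+d)$-truncated. For $l=n,m$, the fibre of $\Map_{\EE_l}(A,B)\to\Map_\Cc(A,B)$ over $f$ is the space of lifts along $p$ of the structure map $F_l\to\End_A\times\End_B$. So every homotopy fibre of the map in (b) is a homotopy fibre of a map (\ref{corner}), and Proposition \ref{lifting} applies.

For $d\ge-1$, statement (c) is (b) with $d-1$ in place of $d$. For $d=-2$ the functor is fully faithful by (b) and essentially surjective by (a).
\end{proof}

\begin{remark}
The proof also shows that if (\ref{range}) holds for all $r>s$, then $\Lift_m(A)$ depends only on operations of arity $\le s$. In a $k$-truncated category only the arities $r\le k-n+3$ matter; compare \cite{Liu,Stenzel}.
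\end{remark}

\subsection{Optimality of the range}\label{rational}

Let $\Dd$ be the derived $\infty$-category of $\QQ$. Let $\Dd^{gr}$ be that of complexes with an extra grading by nonnegative \emph{weights}, which add under $\otimes$. Degrees are homological. For an object $X$ of either category, put $M^s_l(X)=M^s_l(\End_X)$ and $M_l(X)=\lim_sM^s_l(X)$. The latter is the space of nonunital $\EE_l$-structures on $X$. The zero multiplication gives base points in all these spaces, compatible with restriction in $l$ and with forgetting weights.

Suppose that the mapping complex from $X^{\otimes s}$ to $X$ is $W[k]$, for a representation $W$ of $\Sigma_s$ and some $k\ge0$. Then $\End_X(s)$ is equivariantly weakly equivalent to the topological abelian group $K(W,k)$. By (\ref{tower}), the fibre of $M^s_l(X)\to M^{s-1}_l(X)$ over the base point is a space of equivariant extensions from $\partial F_l(s)$ to $F_l(s)$. Subtracting the extension given by the base point identifies it with the space of equivariant maps that vanish on $\partial F_l(s)$. So the homotopy groups of this fibre are
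\begin{equation}\label{layer}
\pi_i=\big(H^{k-i}_l(s)\otimes W\big)^{\Sigma_s},\qquad i\ge0,
\end{equation}
naturally in $l$ and $W$.

\begin{example}\label{twostep}
For $r\ge2$, $k\ge0$ and an integer $u$, let $X=X(r,k,u)\in\Dd^{gr}$ be the sum of $\QQ^r[u]$ in weight $1$ and $\QQ[ru+k]$ in weight $r$. For reasons of weight, $\End_X(s)$ is contractible for all $s\ge2$ other than $r$. In arity $r$ the mapping complex is $W[k]$, where $W$ is dual to $(\QQ^r)^{\otimes r}$ up to a sign twist. By (\ref{tower}) and (\ref{layer}),
$$\pi_iM_l(X)=\big(H^{k-i}_l(r)\otimes W\big)^{\Sigma_r}.$$
Since $W$ contains the regular representation, $H^{k-i}_l(r)$ is a direct summand of this group, naturally in $l$. By Lemma \ref{cohomology}, the map $\pi_iM_{n+1}(X)\to\pi_iM_n(X)$ is not surjective when $k-i=n+r-3$.
\end{example}

\begin{pro}\label{sharp}
For every $r\ge2$ and $d\ge-2$ there is a nonunital $\EE_n$-algebra $A$ in $\Dd^{gr}$ with the following properties:
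\begin{itemize}
\item[(i)] $\Map(A^{\otimes s},A)$ is $(n+s-2+d)$-truncated for all $s\ge2$ other than $r$;
\item[(ii)] $\Map(A^{\otimes r},A)$ is $(n+r-1+d)$-truncated;
\item[(iii)] $\Lift_m(A)$ is not $d$-truncated. For $d=-2$ it is empty.
\end{itemize}
If $n\ge2$ there is also a unital algebra with these properties.
\end{pro}

\begin{proof}
Take $X=X(r,k,0)$ with $k=n+r-1+d$. It satisfies (i) and (ii). By Example \ref{twostep}, the map $\pi_{d+2}M_m(X)\to\pi_{d+2}M_n(X)$ is not surjective. If $d=-2$, let $A$ be a structure in a component outside the image. If $d\ge-1$, let $A$ be the zero structure. The exact sequence of homotopy groups then shows that $\pi_{d+1}\Lift_m(A)$ is nontrivial.

Now put $A^+=\QQ\oplus A$. A graded algebra whose weight zero part is the unit has a unique augmentation, so $\Lift_m(A^+)\simeq\Lift_m(A)$. The space $\Map((A^+)^{\otimes s},A^+)$ is discrete for $s<r$ and $k$-truncated for $s\ge r$. This gives (i) and (ii) when $n\ge2$.
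\end{proof}

\subsection{Ring spectra and truncated categories}

We now decide exactly when stabilization occurs in two situations.

\begin{theorem}[Stabilization for ring spectra]\label{spectra}
Let $a\le0\le b$. Consider the forgetful functor from $\EE_m$-ring spectra with homotopy groups in degrees $[a,b]$ to $\EE_n$-ring spectra with homotopy groups in degrees $[a,b]$.
\begin{itemize}
\item[(a)] It is $d$-faithful if $a\ge-1$ and $n+d\ge b-2a$.
\item[(b)] It is an equivalence if and only if $a\ge-1$ and $n\ge b-2a+2$.
\end{itemize}
\end{theorem}

\begin{proof}
If $X$ and $X'$ have homotopy in degrees $[a,b]$, then $X^{\otimes r}$ is $ra$-connective, so $\Map(X^{\otimes r},X')$ is $(b-ra)$-truncated. Under the hypotheses of (a),
$$b-ra=(b-2a)+(r-2)(-a)\le n+d+r-2 .$$
Theorem \ref{main}(c) gives (a), and hence the sufficiency in (b).

Suppose that the functor is an equivalence. Then it is also an equivalence on the categories of objects over $H\QQ$. Rational ring spectra over $H\QQ$ are the same as nonunital algebras in $\Dd$. So every nonunital $\EE_n$-algebra in $\Dd$ with homology in degrees $[a,b]$ has an $\EE_{n+1}$-refinement. We contradict this whenever the condition in (b) fails. Write $\bar X\in\Dd$ for $X\in\Dd^{gr}$ with its weights forgotten.

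First suppose that $a=0$ and $n\le b+1$, or that $a\le-1$ and $n\le b+3$. Put $u=0$ if $a=0$ or $n=1$, and $u=-1$ otherwise. Then $u$ and $2u+n-1$ both lie in $[a,b]$. Let $X=X(2,n-1,u)$. By Example \ref{twostep} there is a point of $M_n(X)\simeq M^2_n(X)$ whose component does not meet the image of $M^2_{n+1}(X)$. Now $M^2_l(-)=\Map^{\Sigma_2}(S^{l-1},\End_{(-)}(2))$, and $\End_X(2)$ is an equivariant retract of $\End_{\bar X}(2)$. Hence the induced $\EE_n$-structure on $\bar X$ has no $\EE_{n+1}$-refinement.

In the remaining case $a\le-2$ and $n\ge4$. Put $r=n-1$ and $X=X(r,2r-2,-2)$, and note that $2r-2=n+r-3$. The complex $\bar X$ is concentrated in degree $-2$. So its mapping complex in arity $s$ has the form $W_s[2s-2]$. By Lemma \ref{cohomology}, $H^j_l(s)=0$ for $s-2<j<s+l-3$. If $2\le s\le l-2$, this range contains $2s-2$ and $2s-3$, so the groups (\ref{layer}) for $\bar X$ vanish for $i=0,1$. By induction on $s$, the space $M^s_l(\bar X)$ is connected and simply connected for $s\le l-2$.

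In particular $M^r_{n+1}(\bar X)$ is connected and $M^{r-1}_n(\bar X)$ is simply connected. The second fact gives
$$\pi_0M^r_n(\bar X)=\big(H^{n+r-3}_n(r)\otimes W_r\big)^{\Sigma_r}.$$
The representation $W$ of Example \ref{twostep} is a summand of $W_r$, so the nonzero group $\pi_0M_n(X)$ injects into this one. We obtain an $\EE_n$-structure on $\bar X$ whose image in $M^r_n(\bar X)$ lies outside the base component. It cannot come from the connected space $M^r_{n+1}(\bar X)$.
\end{proof}

\begin{remark}
For example, an $\EE_4$-ring with homotopy in degrees $-1$ and $0$ is uniquely $\EE_\infty$. Every $\EE_3$-map between $\EE_\infty$-rings of this kind is uniquely an $\EE_\infty$-map. The proof of (a) works for unital or nonunital algebras in any stable $\Cc$ with an exact tensor product and a $t$-structure whose connective part is closed under $\otimes$.
\end{remark}

In the next theorem, $(1)\Rightarrow(2)\Rightarrow(3)$ is the known consequence of the connectivity of $\EE_n\to\EE_m$. The point is the converse.

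\begin{theorem}\label{converse}
Let $\Cc$ be a cocomplete symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. The following conditions are equivalent:
\begin{enumerate}
\item $\Cc$ is $(n+d)$-truncated;
\item $U:\Alg_{\EE_m}(\Cc)\to\Alg_{\EE_n}(\Cc)$ is $d$-faithful;
\item $\Lift_m(A)$ is $d$-truncated for every $\EE_n$-algebra $A$.
\end{enumerate}
For $d=-2$ they hold as soon as $U$ is essentially surjective.
\end{theorem}

\begin{proof}
Theorem \ref{main}(c) gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ holds for any functor.

Let $Z\mapsto Z\cdot e$ be the symmetric monoidal colimit preserving functor from spaces to $\Cc$, and let $\eta:Z\to\Map(e,Z\cdot e)$ be the unit of the adjunction. Put $j=n+d+1$ and $Z=S^j$. If $m=\infty$, let $F_\infty$ be the union of the $F_l$.

A map $\beta:F_l(2)\to Z$ defines an $F_l$-algebra structure on $Z\sqcup\{x,y,0\}$. We set $c(x,y)=\beta(c)$ for $c\in F_l(2)$, define $c(y,x)$ by equivariance, and let all other values of operations of arity $\ge2$ be $0$. Adjoin a unit to get a space $Z'$, and put $X=Z'\cdot e$. We obtain maps, natural in $l$,
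\begin{equation}\label{factor}
\Map(F_l(2),Z)\to\Map(\EE_l,\End_X)\to\Map\big(F_l(2),\Map(e,Z\cdot e)\big).
\end{equation}
The second map evaluates the binary operations at $x\otimes y$ and applies a fixed retraction $Z'\to Z$. The composite is composition with $\eta$. We claim that $\eta$ is nullhomotopic.

Suppose that $d=-2$ and that $U$ is essentially surjective, as it is under (3). Take for $\beta$ the identity of $F_n(2)=S^{n-1}=Z$. The resulting $\EE_n$-structure has an $\EE_m$-refinement. By (\ref{factor}), $\eta$ extends over $S^{m-1}$ up to homotopy, so it is nullhomotopic.

Suppose that $d\ge-1$ and that (3) holds. Let $A$ be the $\EE_n$-algebra defined by a constant map $\beta$. Take the fibres of restriction from $l=m$ to $l=n$ in (\ref{factor}). This factors composition with $\eta$ as
$$\Map_*(S^{m-1}/S^{n-1},Z)\to\Lift_m(A)\to\Map_*\big(S^{m-1}/S^{n-1},\Map(e,Z\cdot e)\big).$$
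So the composite is trivial on $\pi_{d+1}$. Since $S^{m-1}/S^{n-1}\simeq S^{m-1}\vee S^n$ has $S^n$ as a retract, $\eta$ is trivial on $\pi_{n+d+1}(Z)=\pi_j(S^j)$. This proves the claim.

By adjunction, the identity of $S^j\cdot e$ factors through the collapse map $S^j\cdot e\to e$. The collapse map also has a section, so it is an equivalence. Tensoring with an object $X_1$ and mapping to an object $X_2$, we find that
$$\Map(X_1,X_2)\to\Map\big(S^j,\Map(X_1,X_2)\big)$$
is an equivalence. This says that $\Map(X_1,X_2)$ is $(j-1)$-truncated, which is (1).
\end{proof}

\section{Stabilization of algebras of $n$-operads}

\subsection{Model categories of operads and symmetrisation}

Let $(\Ee,\otimes,e)$ be a cofibrantly generated symmetric monoidal model category with cofibrant unit. Write $\widetilde\Ee(X,X')$ for its homotopy function complexes, and $K\cdot X$ for the derived action of a simplicial set $K$. For a set $K$, the object $K\cdot e$ is a coproduct of copies of $e$.

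We recall the setting of \cite[Sections 2 and 3]{Bat}. The algebras in $\Ee$ of any polynomial monad $T$ form a semimodel category $\Alg_T(\Ee)$. Weak equivalences and fibrations are detected on underlying objects, and the underlying objects of a cofibrant algebra are cofibrant. This applies to $n$-operads, for $n\le\infty$, and to symmetric operads. The algebras of a cofibrant operad also form a semimodel category, and a weak equivalence of cofibrant operads induces a Quillen equivalence. For homotopy colimits and mapping spaces in semimodel categories we refer to \cite[Section 2]{BW} and \cite[Chapter 7]{Cisinski}.

Symmetrisation $sym_n$, from $n$-operads to symmetric operads, is a left Quillen functor with right adjoint $des_n$. Any suspension $S$ of $n$-ordinals gives a left Quillen functor $S_!$ from $n$-operads to $(n+1)$-operads, and $sym_{n+1}S_!\cong sym_n$.

Let $Ass_n$ and $Com$ be the $n$-operad and the symmetric operad with all components equal to $e$. Let $G_n$ and $E$ be their cofibrant replacements, and put $P_n=sym_n(G_n)$. The category $B_n(\Ee)$ of $G_n$-algebras is the category of $P_n$-algebras, and $E_\infty(\Ee)$ is the category of $E$-algebras. A morphism $i:S_!G_n\to G_{n+1}$ over $Ass_{n+1}$ gives morphisms $P_n\to P_{n+1}\to E$ over $Com$. These induce Quillen adjunctions
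\begin{equation}\label{adj}
B_n(\Ee)\rightleftarrows B_{n+1}(\Ee)\rightleftarrows E_\infty(\Ee).
\end{equation}
Let $P_n^\Delta$ be the operad $P_n$ formed in simplicial sets. It is weakly equivalent to $\EE_n$ for finite $n$, and it is aritywise contractible for $n=\infty$; see \cite{SymBat} and \cite[Section 2 and Remark 3.6]{Bat}.

The standard system of simplices is used in \cite{Bat} to compute $P_n$. The next lemma replaces it. Under other hypotheses, results of this kind are proved in \cite{PS}.

\begin{lem}\label{sifted}
Let $T$ be a polynomial monad and $I$ a small category with finite coproducts. Then homotopy colimits over $I$ in $\Alg_T(\Ee)$ are computed on underlying objects.
\end{lem}

\begin{proof}
Give $\Ee^I$ the projective model structure and the objectwise tensor product. It is cofibrantly generated. The pushout product axiom holds because $I(\alpha,-)\times I(\alpha',-)\cong I(\alpha\sqcup\alpha',-)$. The unit is $I(\emptyset,-)\cdot e$, which is cofibrant.

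Hence $\Alg_T(\Ee)^I=\Alg_T(\Ee^I)$ has a transferred semimodel structure. This is the projective one, and the underlying diagrams of its cofibrant objects are projectively cofibrant. A homotopy colimit is the colimit of a cofibrant replacement. Since $I$ is sifted and $T$ preserves sifted colimits, that colimit is computed on the underlying diagrams, where it is again a homotopy colimit.
\end{proof}

\begin{pro}\label{basechange}
Let $2\le n\le\infty$.
\begin{itemize}
\item[(a)] There are isomorphisms $P_n(r)\cong P_n^\Delta(r)\cdot e$ in $\Ho(\Ee)$. They are compatible with the maps to $e$ and, for finite $n$, with the maps $P_n\to P_{n+1}$.
\item[(b)] For every fibrant symmetric operad $Q$ in $\Ee$ there is a simplicial operad $RQ$, with $RQ(r)\simeq\widetilde\Ee(e,Q(r))$, such that $\Map(E,Q)\to\Map(P_n,Q)$ is equivalent to $\Map(\EE_\infty,RQ)\to\Map(\EE_n,RQ)$.
\end{itemize}
\end{pro}

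\begin{proof}
For a polynomial monad $T$, let $I_T$ be a skeleton of the category of finitely generated free $T$-algebras in sets. It has finite coproducts, and $\Phi\cdot e$ is a cofibrant $T$-algebra for each $\Phi\in I_T$. For a colour $c$, the functor $\Phi\mapsto\Phi(c)$ is corepresented by the free algebra on one generator of colour $c$. So the diagram $\Phi\mapsto\Phi(c)\cdot e$ is projectively cofibrant and has colimit $e$. By Lemma \ref{sifted}, the canonical map from $\hocolim_{I_T}\Phi\cdot e$ to the algebra with all components $e$ is a weak equivalence.

Write $I_n$ and $J$ for $I_T$ in the cases of $n$-operads and of symmetric operads. We obtain $G_n\simeq\hocolim_{I_n}\Phi\cdot e$. The functors $sym_n$ and $S_!$ are left Quillen, preserve finitely generated free objects, and commute with $-\cdot e$. Therefore
\begin{equation}\label{presentation}
P_n\simeq\hocolim_{\Phi\in I_n}\ sym_n(\Phi)\cdot e,\qquad E\simeq\hocolim_{\Phi\in J}\ \Phi\cdot e .
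\end{equation}
In the homotopy category, the maps $P_n\to P_{n+1}$ and $P_n\to E$ are induced by the functors $S_!:I_n\to I_{n+1}$ and $sym_n:I_n\to J$. Indeed, $i$ is determined by its composite with the weak equivalence $G_{n+1}\to Ass_{n+1}$, and $P_n\to E$ by its composite with $E\to Com$.

The formulas (\ref{presentation}) also hold in simplicial sets. Applying Lemma \ref{sifted} in both categories gives
$$P_n(r)\simeq\hocolim_{I_n}\big(sym_n(\Phi)(r)\cdot e\big)\simeq\big(\hocolim_{I_n}\,sym_n(\Phi)(r)\big)\cdot e\simeq P_n^\Delta(r)\cdot e .$$
This proves (a).

For (b), the functor $\Phi\mapsto\Map(\Phi\cdot e,Q)$ on $J^{op}$ takes finite coproducts to homotopy products. By the Badzioch--Bergner rigidification theorem \cite{Bergner}, such a functor is weakly equivalent to a strictly product preserving one. That is, it has the form $\Phi\mapsto\Map(\Phi,RQ)$ for a simplicial operad $RQ$. Evaluating on the free operad with one generator of arity $r$ gives $RQ(r)\simeq\widetilde\Ee(e,Q(r))$.

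Now take homotopy limits over $I_n$ and $J$, and use (\ref{presentation}) in $\Ee$ and in simplicial sets. This identifies the map in (b) with restriction along $P_n^\Delta\to\EE_\infty$. Since $\EE_\infty$ is homotopy terminal, that morphism is equivalent to the standard one $\EE_n\to\EE_\infty$.
\end{proof}

\subsection{Stabilization of algebras}

Let $X$ be a cofibrant and fibrant object of $\Ee$, and let $\End_X$ now denote its endomorphism operad in $\Ee$, which is fibrant. The \emph{space of $n$-tuply monoidal structures} on $X$ is
$$\Map(G_n,des_n\End_X)\simeq\Map(P_n,\End_X).$$
The space of $E_\infty$-structures is $\Map(E,\End_X)$.

\begin{theorem}\label{stab}
Let $\Ee$ be a cofibrantly generated symmetric monoidal model category with cofibrant unit, and let $2\le n<\infty$.
\begin{itemize}
\item[(a)] There is a Quillen equivalence $B_\infty(\Ee)\rightleftarrows E_\infty(\Ee)$.
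\item[(b)] Let $X$ be a cofibrant and fibrant object such that $\widetilde\Ee(X^{\otimes r},X)$ is $(n+r-2+d)$-truncated for all $r\ge2$. Then the map from $E_\infty$-structures to $n$-tuply monoidal structures on $X$ is $d$-truncated. For $d=-2$, the spaces of $n$-tuply monoidal, $(n+1)$-tuply monoidal and $E_\infty$-structures on $X$ are all weakly equivalent.
\item[(c)] The following conditions are equivalent:
\begin{enumerate}
\item $\Ee$ is $(n-2)$-truncated;
\item the first adjunction in {\rm(\ref{adj})} is a Quillen equivalence;
\item the composite adjunction in {\rm(\ref{adj})} is a Quillen equivalence;
\item the derived restriction functor $\Ho B_{n+1}(\Ee)\to\Ho B_n(\Ee)$ is essentially surjective.
\end{enumerate}
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{basechange}(a), $P_\infty\to Com$ is a weak equivalence. It lifts to a weak equivalence of cofibrant operads $P_\infty\to E$, which gives (a).

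For (b), apply Proposition \ref{basechange}(b) to $Q=\End_X$. Then $RQ(r)\simeq\widetilde\Ee(X^{\otimes r},X)$. Since $RQ$ is the endomorphism operad of an object of its envelope, Theorem \ref{main}(a) with $m=\infty$ gives the first assertion. The hypothesis for $n$ implies the one for $n+1$, so the second assertion follows.

We turn to (c). Assume (1); here we argue as in \cite{Bat}. For $l\ge n$ the space $P_l^\Delta(r)$ is $(n-2)$-connected. So the map $P^\Delta_l(r)\cdot e\to e$ induces a weak equivalence on $\widetilde\Ee(-,X')$ for every $X'$, and is itself a weak equivalence. By Proposition \ref{basechange}(a), the morphisms $P_n\to P_{n+1}\to E$ are weak equivalences of cofibrant operads. This gives (2) and (3). Each of (2) and (3) implies (4).

Assume (4). Let $A$ be the free $P_n$-algebra on $e\sqcup e$, so that
$$A=\coprod_{s,t\ge0}P_n(s+t)/(\Sigma_s\times\Sigma_t).$$
The summand with $s=t=1$ is $P_n(2)$. Its inclusion is a split monomorphism in $\Ho(\Ee)$. To see this, choose a fibrant replacement $P_n(2)\to Z$. Every other summand maps to $e$ by means of $P_n\to Com$. There is a map $e\to Z$, because $P_n(2)\cong S^{n-1}\cdot e$ in $\Ho(\Ee)$. Together these maps extend $P_n(2)\to Z$ to $A$.

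The algebra $A$ is cofibrant. By (4) there is therefore a weak equivalence $w:A\to i^*B$, where $B$ is a fibrant $P_{n+1}$-algebra. On the summand $P_n(2)$, the map $w$ evaluates the binary operations of $B$ at the images of the two generators. So it factors through $P_n(2)\to P_{n+1}(2)$. Hence this last map is a split monomorphism in $\Ho(\Ee)$.

By Proposition \ref{basechange}(a) it is induced by a map $S^{n-1}\to S^n$, which is necessarily nullhomotopic. Thus the collapse map $S^{n-1}\cdot e\to e$ is a split monomorphism in $\Ho(\Ee)$. It also has a section, so it is an isomorphism. As at the end of the proof of Theorem \ref{converse}, it follows that every $\widetilde\Ee(X,X')$ is $(n-2)$-truncated.
\end{proof}

\begin{remark}
If $\Ee$ is $k$-truncated and $n\ge k+2$, condition (1) holds for $n$ and for $n+1$. So Theorem \ref{stab} contains the equivalences of \cite[Theorem 3.7]{Bat}. For combinatorial $\Ee$, see also \cite{BW}. By (c), the range $n\ge k+2$ cannot be improved in any single model category when $k\ge0$ is its exact truncation level. Whether $B_n(\Ee)$ stabilizes does not depend on the tensor product.
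\end{remark}

\begin{remark}
A stable model category with a nonzero object is never truncated, so by (c) its algebras never stabilize as a whole. Part (b) and Theorem \ref{spectra} show that the structures on suitably bounded objects do stabilize, including some nonconnective ones.
\end{remark}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BD} J. Baez, J. Dolan, Higher-dimensional algebra and topological quantum field theory, J. Math. Phys. 36 (1995), 6073--6105.

\bibitem{SymBat} M. A. Batanin, Symmetrisation of $n$-operads and compactification of real configuration spaces, Adv. Math. 211 (2007), 684--725.

\bibitem{Bat} M. A. Batanin, An operadic proof of Baez--Dolan stabilization hypothesis, Proc. Amer. Math. Soc. 145 (2017), 2785--2798; arXiv:1511.09130.

\bibitem{BW} M. Batanin, D. White, Homotopy theory of algebras of substitudes and their localisation, Trans. Amer. Math. Soc. 375 (2022), 3569--3640.

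\bibitem{BM} C. Berger, I. Moerdijk, Axiomatic homotopy theory for operads, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem{Bergner} J. Bergner, Rigidification of algebras over multi-sorted theories, Algebr. Geom. Topol. 6 (2006), 1925--1955.

\bibitem{Breen} L. Breen, On the classification of $2$-gerbes and $2$-stacks, Ast\'erisque 225 (1994).

\bibitem{CHH} H. Chu, R. Haugseng, G. Heuts, Two models for the homotopy theory of $\infty$-operads, J. Topol. 11 (2018).

\bibitem{Cisinski} D.-C. Cisinski, Higher categories and homotopical algebra, Cambridge University Press, 2019.

\bibitem{Cohen} F. R. Cohen, The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{FN} R. Fox, L. Neuwirth, The braid groups, Math. Scand. 10 (1962), 119--126.

\bibitem{Fresse} B. Fresse, Koszul duality of $E_n$-operads, Selecta Math. 17 (2011), 363--434.

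\bibitem{GH} D. Gepner, R. Haugseng, Enriched $\infty$-categories via non-symmetric $\infty$-operads, Adv. Math. 279 (2015), 575--716.

\bibitem{GJ} E. Getzler, J. D. S. Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.

\bibitem{Goppl} F. G\"oppl, A spectral sequence for spaces of maps between operads, arXiv:1810.05589.

\bibitem{Haugseng} R. Haugseng, Algebras for enriched $\infty$-operads, arXiv:1909.10042.

\bibitem{LV} P. Lambrechts, I. Voli\'c, Formality of the little $N$-disks operad, Mem. Amer. Math. Soc. 230 (2014).

\bibitem{Liu} Y. L. Liu, $\EE_n$-algebras in $m$-categories, arXiv:2408.05607.

\bibitem{HA} J. Lurie, Higher Algebra, version of September 2017.

\bibitem{PS} D. Pavlov, J. Scholbach, Admissibility and rectification of colored symmetric operads, J. Topol. 11 (2018), 559--601.

\bibitem{Robinson} A. Robinson, $E$-infinity obstruction theory, arXiv:1301.1572.

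\bibitem{Salvatore} P. Salvatore, Configuration spaces with summable labels, in: Cohomological methods in homotopy theory, Progr. Math. 196, Birkh\"auser, 2001, 375--395.

\bibitem{SY} T. Schlank, L. Yanovski, The $\infty$-categorical Eckmann--Hilton argument, Algebr. Geom. Topol. 19 (2019), 3119--3170.

\bibitem{Simpson} C. Simpson, On the Breen--Baez--Dolan stabilization hypothesis for Tamsamani's weak $n$-categories, arXiv:math/9810058.

\bibitem{Stenzel} R. Stenzel, The higher algebra and geometry of monoidal bicategories, arXiv:2602.14424.

\end{thebibliography}

\end{document}
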